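\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Tr}{Tr}
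\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Nodal count universality for Wigner matrices and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nodal count of any eigenvector of a real $N\times N$ Wigner matrix, and of any nontrivial eigenvector of a dense Erd\H os--R\'enyi graph, is an explicit affine function of the eigenvalue up to fluctuations of order $N$, and we find the limit law of these fluctuations. No smoothness or moment matching is assumed. The limit is Gaussian if the signs of the matrix entries are balanced, and it has an additional chi-square component otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Eigenfunctions oscillate more as their energy grows. On an interval this is Sturm's theorem. In a chaotic billiard, the random wave model predicts both the length of the nodal set and its fluctuations \cite{Berry}. The discrete counterpart of the nodal length is the \emph{nodal count}, the number of edges of a graph along which an eigenvector changes sign. It is known exactly on trees \cite{Fie}, but the general deterministic bounds leave an uncertainty equal to the number of independent cycles \cite{Ber}. In this paper we determine the nodal count, together with its fluctuations, for Wigner matrices and for dense random graphs.

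To be specific, let $W=(N^{-1/2}\xi_{ij})$ be a real symmetric Wigner matrix whose off-diagonal variables are copies of $\xi$, with eigenvalues $\lambda_1\le\dots\le\lambda_N$ and normalized eigenvectors $w_\alpha$. We view $W$ as an operator on a signed graph and set
\begin{equation}\label{nodal}
\phi_\alpha:=\#\{i<j:\ W_{ij}w_\alpha(i)w_\alpha(j)>0\}.
\end{equation}
For a graph Laplacian this definition counts the usual sign changes. If $\xi$ has no atom at zero, our main result reads
\begin{equation}\label{law}
\phi_\alpha=\frac12\binom N2+\frac{\E|\xi|}{2\pi}\,\lambda_\alpha N^{3/2}+N\,Y_\alpha ,
\end{equation}
where $\max_\alpha|Y_\alpha|\le N^\epsilon$ with very high probability and each $Y_\alpha$ has an explicit limit law. This law depends on $\xi$ only through $\E|\xi|$ and $\P(\xi>0)$. It is Gaussian if and only if $\P(\xi>0)=1/2$. An analogous result holds for the number of edges between the two nodal domains of an eigenvector of the Erd\H os--R\'enyi graph $G(N,p)$ with $p$ fixed. There the limit is never Gaussian.

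Nodal counts of randomly signed graphs were studied by Alon and Goresky \cite{AG}. For orthogonally invariant matrices, Alon, Mikulincer and Urschel \cite{AMU} computed $\E\phi_\alpha$ and bounded $\Var\phi_\alpha$ by $N^{5/2}$, up to logarithms. They deduced a semicircle law for the nodal counts of the Gaussian orthogonal ensemble (GOE). They also conjectured a central limit theorem for the GOE and raised the question for larger classes of signed matrices. The study of nodal domains of $G(N,p)$ goes back to Dekel, Lee and Linial \cite{DLL}. With high probability each nontrivial eigenvector has exactly two nodal domains \cite{AB,NTV}. Huang and Rudelson \cite{HR} showed that their sizes differ by $o(N)$ in the bulk and by at most $N^{5/6+\epsilon}$ near the spectral edges. For fixed $p$ our result gives the true order $N^{1/2}$ and the limit law, jointly with that of the nodal count.

Much is known about eigenvectors of Wigner matrices. Their projections on deterministic directions are asymptotically Gaussian \cite{KY13,TV12,BY,BL}, quadratic forms in deterministic matrices obey a central limit theorem \cite{CES}, and the largest entries follow the Gumbel law \cite{BBS,Osm}. The nodal count is an observable of a different kind. It is a discontinuous function of all the entries of $w_\alpha$, and it tests them against the matrix that produced them. The second term in \eqref{law} comes from a correlation of order $N^{-1/2}$ between $\xi_{ij}$ and $w_\alpha(i)w_\alpha(j)$, and the third term is smaller by another factor $N^{-1/2}$.

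Our proof starts from the decomposition $\sgn\xi=\mu+\rho\,\xi+\zeta$, where $\zeta$ is centered and uncorrelated with $\xi$. Although $\zeta_{ij}$ is a function of $\xi_{ij}$, the eigenvector sees the matrix $(\zeta_{ij})$ as independent noise. The use of such an uncorrelated auxiliary matrix to estimate quadratic forms in eigenvectors is due to Bao, Erd\H os and Schnelli \cite{BES}. Since signs cannot be read off from the resolvent, we need two further ingredients. The first is an upper bound of Kac--Rice type on the joint law of the matrix and an eigenvector, valid also for discrete entries. It gives the size of $Y_\alpha$ and allows us to smooth the signs. The second is a comparison with the Gaussian case that requires only two matching moments. The third and fourth order terms in this comparison are negligible because the observable is almost invariant under three operations: changing the sign of a coordinate, rotating two coordinates, and adding a small multiple of a power of $W$ to $W$. Dyson Brownian motion is not used; see \cite{BH} for a different way of avoiding it for eigenvalue statistics.

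Section~\ref{sec:gauss} identifies the sources of the fluctuations in the Gaussian case. We state the results in Section~\ref{sec:def} and collect our tools in Section~\ref{sec:prelim}. Section~\ref{sec:main} reduces the main theorem to two propositions, which are proved in Sections~\ref{sec:plant} and~\ref{sec:comp}. The Gaussian computation is completed in Section~\ref{sec:rev}.

\section{An elementary computation in the Gaussian case}\label{sec:gauss}

Let $W=(N^{-1/2}\xi_{ij})$ be a GOE matrix, so that $\E\xi_{ij}^2=1+\delta_{ij}$. Pick any index $\alpha=\alpha(N)$, put $\lambda:=\lambda_\alpha$, and let $x:=\pm\sqrt N w_\alpha$ with an independent uniform sign. Set $s_i:=\sgn x_i$ and $b:=\sqrt{2/\pi}$, and consider
\begin{equation}\label{X123}
X_1:=\frac1{\sqrt N}\sum_i s_i,\qquad X_2:=\frac1{\sqrt N}\sum_i(x_is_i-b),\qquad
X_3:=\frac1N\sum_{i<j}\Big(\xi_{ij}-\frac{\lambda x_ix_j}{\sqrt N}\Big)s_is_j .
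\end{equation}

\begin{lem}\label{lem:goe}
The vector $(X_1,X_2,X_3)$ converges, in distribution and with all moments, to a vector of independent centered Gaussians with variances $1$, $1-\frac3\pi$ and $\frac12(1-\frac2\pi)^2$.
\end{lem}

\begin{proof}
In this proof $o(1)$ refers to convergence in every $L^p$. We can write $x=\sqrt N g/|g|$ with a standard Gaussian vector $g$. Expanding $|g|^{-1}$ gives
\begin{equation}\label{goe12}
X_1=\frac1{\sqrt N}\sum_i\sgn g_i,\qquad X_2=\frac1{\sqrt N}\sum_i\Big(|g_i|-b-\frac b2(g_i^2-1)\Big)+o(1).
\end{equation}
The two summands are uncorrelated by parity, and their variances are $1$ and $1-\frac32b^2$.

Let $y$ be the projection of $s$ onto $x^\perp$. Then $|y|^2/N=1-b^2+o(1)$ and
\[
2\sqrt N X_3=(y,Wy)-\Tr W+\lambda .
\]
Given $x$ and the spectrum, the other eigenvectors form a uniform basis of $x^\perp$. Hence $(y,Wy)$ has the conditional law of $|y|^2\sum_{\beta\ne\alpha}\lambda_\beta h_\beta^2/\sum_{\beta\neq\alpha}h_\beta^2$, with independent standard Gaussians $h_\beta$. Both $\Tr W$ and $\|W\|$ have bounded moments, and $N^{-1}\Tr W^2=1+o(1)$. So $N^{-1/2}\sum_{\beta\ne\alpha}\lambda_\beta h_\beta^2$ has bounded moments and is, conditionally, asymptotically normal with mean $0$ and variance $2$.
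\end{proof}

By the definition of $X_2$ and $X_3$,
\begin{equation}\label{linear}
\frac1N\sum_{i<j}\xi_{ij}s_is_j=\frac{\lambda\sqrt N}{\pi}+b\lambda X_2+X_3+\frac{\lambda(X_2^2-1)}{2\sqrt N}.
\end{equation}
This proves the analogue of \eqref{law} for the GOE with $\sgn\xi_{ij}$ replaced by $\xi_{ij}$. The variable $X_1$ will enter through the mean of $\sgn\xi$.

\medskip
\noindent{\it Notation:} The letters $c,C$ denote positive constants independent of $N$, and $N$ is always large. We write $(v,w)$, $|v|$ and $\|v\|_\infty$ for the scalar product, the Euclidean norm and the maximum norm, and $\|\cdot\|$ for the operator norm. We put $\e:=N^{-1/2}(1,\dots,1)^\top$ and $\llbracket1,N\rrbracket:=\{1,\dots,N\}$. The sphere $\Sp:=\{y\in\R^N:|y|^2=N\}$ carries the uniform probability measure $\nu$. The semicircle density is $\varrho_{sc}$, its Stieltjes transform is $m_{sc}$, and its quantiles $\gamma_\alpha$ are defined by $\int_{-2}^{\gamma_\alpha}\varrho_{sc}=(\alpha-\frac12)/N$.

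\section{Definitions and results}\label{sec:def}

The following model covers both Wigner matrices and random graphs.

\begin{assu}\label{assu}
Let $W=(N^{-1/2}\xi_{ij})$ be real symmetric, with $(\xi_{ij})_{i\le j}$ independent. The off-diagonal variables are copies of $\xi$ and the diagonal ones are copies of $\xi_{\rm d}$. These laws do not depend on $N$, and for some $c>0$,
\[
\E\xi=\E\xi_{\rm d}=0,\qquad \E\xi^2=1,\qquad \E\,\mathrm e^{c|\xi|}+\E\,\mathrm e^{c|\xi_{\rm d}|}<\infty .
\]
For a constant $f_0\ge0$ we set
\[
H:=W+f\,\e\e^\top,\qquad f:=f_0\sqrt N .
\]
\end{assu}

From now on $\lambda_1\le\dots\le\lambda_N$ and $w_1,\dots,w_N$ are the eigenvalues and normalized eigenvectors of $H$. If $f_0>0$, then $\lambda_N$ is an outlier. We therefore let $\cA:=\llbracket1,N\rrbracket$ if $f_0=0$ and $\cA:=\llbracket1,N-1\rrbracket$ if $f_0>0$.

\begin{defn}
An event holds \emph{with very high probability} if, for every $D>0$, its probability is at least $1-N^{-D}$ for large $N$. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for every $\epsilon>0$, we have $|X|\le N^\epsilon Y$ with very high probability. Such statements are uniform in all parameters that are not declared fixed.
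\end{defn}

Fix a Borel function $\psi$ with $|\psi(t)|\le C(1+|t|)$ and decompose
\begin{equation}\label{decomp}
\psi(\xi)=\mu+\rho\,\xi+\zeta,\qquad \mu:=\E\psi(\xi),\qquad\rho:=\E\xi\psi(\xi),\qquad\varsigma^2:=\E\zeta^2 .
\end{equation}
Then $\E\zeta=\E\xi\zeta=0$. Let $s_i=1$ if $w_\alpha(i)\ge0$ and $s_i=-1$ otherwise, and define
\[
\Phi_\alpha:=\sum_{i<j}\psi(\xi_{ij})s_is_j,\qquad M_\alpha:=\Big|\sum_is_i\Big| .
\]
The limit laws involve the constants
\[
v_0:=\begin{cases}1,&f_0=0,\\ 1-\frac2\pi,&f_0>0,\end{cases}\qquad
V(E):=\rho^2\Big[\frac2\pi\Big(1-\frac3\pi\Big)E^2+\frac12\Big(1-\frac2\pi\Big)^2\Big]+\frac{\varsigma^2}2 .
\]

\begin{thm}\label{thm:main}
Under Assumption~\ref{assu} we have, uniformly in $\alpha\in\cA$,
\begin{equation}\label{main1}
\Phi_\alpha=\frac\rho\pi\gamma_\alpha N^{3/2}+O_\prec(N),\qquad M_\alpha\prec\sqrt N .
\end{equation}
If $\alpha=\alpha(N)\in\cA$ and $\gamma_\alpha\to E\in[-2,2]$, then
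\begin{equation}\label{main2}
\Big(\frac{M_\alpha}{\sqrt N},\ \frac{\Phi_\alpha-\frac\rho\pi\gamma_\alpha N^{3/2}}N\Big)\longrightarrow
\Big(\sqrt{v_0}\,|g_1|,\ \frac\mu2(v_0g_1^2-1)+\sqrt{V(E)}\,g_2\Big)
\end{equation}
in distribution and with all moments, where $g_1,g_2$ are independent standard Gaussians.
\end{thm}

By \cite[Theorem 3.3]{NTV}, with very high probability no eigenvector of $H$ has a vanishing coordinate. Our convention for zero coordinates is thus immaterial. If $f_0=0$ and $\psi=\sgn$, with $\sgn0=0$, it follows that $\phi_\alpha=(\mathcal N+\Phi_\alpha)/2$, where $\mathcal N$ is the number of nonzero entries above the diagonal.

\begin{cor}[Wigner matrices]\label{cor:wigner}
Let $f_0=0$, $\mu=\E\sgn\xi$, $\rho=\E|\xi|$ and $\varsigma^2=\P(\xi\neq0)-\mu^2-\rho^2$. Then
\[
\frac1N\Big(\phi_\alpha-\frac{\mathcal N}2-\frac{\rho}{2\pi}\gamma_\alpha N^{3/2}\Big)
\]
is $O_\prec(1)$ uniformly in $\alpha$. If $\gamma_\alpha\to E$, it converges in distribution and with all moments to $\frac\mu4(g_1^2-1)+\frac12\sqrt{V(E)}\,g_2$. In particular, the empirical distribution of the numbers $2\pi(\phi_\alpha-\mathcal N/2)/(\rho N^{3/2})$ converges almost surely to the semicircle law.
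\end{cor}

If $A$ is the adjacency matrix of $G(N,p)$, then $(A+pI)/\sqrt{Np(1-p)}$ satisfies Assumption~\ref{assu} with $f_0=\sqrt{p/(1-p)}$, and $A_{ij}=\psi(\xi_{ij})$ for $i\ne j$, with $\psi(t)=p+\sqrt{p(1-p)}\,t$.

\begin{cor}[Random graphs]\label{cor:er}
Fix $p\in(0,1)$, and let $\mathcal N$ be the number of edges of $G(N,p)$. For $\alpha\le N-1$ let $D_\pm$ be the sets of vertices where the $\alpha$-th eigenvector of $A$ is positive and negative, respectively, and let $\phi_\alpha$ be the number of edges between them. Then
\[
\bigg(\frac{\big||D_+|-|D_-|\big|}{\sqrt N},\ \frac1N\Big(\phi_\alpha-\frac{\mathcal N}2+\frac{\sqrt{p(1-p)}}{2\pi}\gamma_\alpha N^{3/2}\Big)\bigg)
\]
is $O_\prec(1)$ uniformly in $\alpha$. If $\gamma_\alpha\to E$, it converges in distribution and with all moments to
\[
\Big(\sqrt{1-\tfrac2\pi}\,|g_1|,\ \ \frac p4\Big(1-\big(1-\tfrac2\pi\big)g_1^2\Big)+\frac12\sqrt{V(E)}\,g_2\Big),
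\]
where $V$ is computed with $\rho^2=p(1-p)$ and $\varsigma=0$.
\end{cor}

\begin{rem}
Suppose that $\P(\xi=0)=0$ in Corollary~\ref{cor:wigner}. Passing to subsequences, we get
\[
\Var\phi_\alpha=\frac{N^2}4\Big(V(\gamma_\alpha)+\frac{\mu^2}2+o(1)\Big)
\]
uniformly in $\alpha$, and the standardized nodal count is asymptotically normal if and only if $\mu=0$. So the central limit theorem conjectured in \cite{AMU} for the GOE holds for all such Wigner matrices with balanced signs, including random sign matrices, and fails for the others. For the GOE with $N=512$, the leading term gives a standard deviation of $\phi_\alpha/\binom N2$ between $0.926\cdot10^{-3}$ and $1.066\cdot10^{-3}$. The simulations in \cite{AMU} report values between $0.925\cdot10^{-3}$ and $1.075\cdot10^{-3}$.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible ensembles}
The proof passes through a larger class of models, in which $\zeta_{ij}$ need not be a function of $\xi_{ij}$. Fix a large $C_0$ and a small $\delta>0$. Let $\mathcal P$ be the convex set of laws of pairs $(\xi,\zeta)$ with
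\begin{equation}\label{class}
\E\xi=\E\zeta=\E\xi\zeta=0,\qquad\E\xi^2=1,\qquad\E\,\mathrm e^{(|\xi|+|\zeta|)/C_0}\le C_0 .
\end{equation}
An \emph{admissible ensemble} consists of independent pairs $(\xi_{ij},\zeta_{ij})$, $i<j$, with laws in $\mathcal P$ and, independently of them, i.i.d.\ centered variables $\xi_{ii}$ with $\E\,\mathrm e^{|\xi_{ii}|/C_0}\le C_0$. We require that all pairs with $i,j\notin I$ have the same law, where $I$ is a deterministic index set of bounded size. We may always add boundedly many indices to $I$. The ensemble is \emph{homogeneous} if all pairs have the same law.

Let $Z:=(N^{-1/2}\zeta_{ij})$ be symmetric with zero diagonal. We regard all quantities as functions of a configuration $\omega=(W,Z,u)$, with
\[
H=W+fuu^\top .
\]
The random configuration has $u=\e$. A \emph{perturbation} $\theta$ shifts the coordinates $W_{ij},Z_{ij},u_i$ with $i,j\in I$, each by at most $N^{-\delta}$, and preserves symmetry. At a perturbed configuration $\omega+\theta$, the symbols $W,Z,u,H$ include the perturbation, while $\xi_{ij},\zeta_{ij}$ do not. All estimates are uniform in the ensemble and in the perturbation.

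\subsection{Local law and its consequences}
We use the isotropic local law \cite[Theorem 1.9]{HKR} and the rigidity of eigenvalues \cite{EYY}, \cite[Theorem 7.6]{EKYY}.

\begin{thm}\label{thm:ll}
Let $W$ be unperturbed and fix $\epsilon>0$. For deterministic unit vectors $v,v'$ and $z$ in $\mathcal E:=\{|\Re z|\le4,\ N^{-1+\epsilon}\le\Im z\le1\}$,
\[
(v,(W-z)^{-1}v')-m_{sc}(z)(v,v')\prec(N\Im z)^{-1/2}.
\]
Moreover, $\lambda_\beta(W)-\gamma_\beta\prec N^{-2/3}\min\{\beta,N+1-\beta\}^{-1/3}$ for all $\beta$.
\end{thm}

We also use the standard bound $\|Z\|\prec1$. Let $G(z):=(H-z)^{-1}$, and border it with an index $0$:
\[
\cG(z):=\begin{pmatrix}-f+f^2u^\top Gu&fu^\top G\\ fGu&G\end{pmatrix}.
\]
For $f>0$ this is the inverse of $\left(\begin{smallmatrix}-1/f&u^\top\\ u&W-z\end{smallmatrix}\right)$. A perturbation adds to the latter a matrix $\Delta$ supported on $(I\cup\{0\})^2$, and it changes $\cG$ into
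\begin{equation}\label{resid}
\cG-\cG\,\mathcal T\cG,\qquad \mathcal T:=\Delta(1+\cG\Delta)^{-1}.
\end{equation}
The matrix $\mathcal T$ has the same support as $\Delta$. Formula \eqref{resid} also holds for $f=0$, when the border of $\cG$ vanishes. Up to a real matrix independent of $z$,
\begin{equation}\label{spec}
\cG(z)=\sum_\beta\frac{\hat w_\beta\hat w_\beta^\top}{\lambda_\beta-z},\qquad \hat w_\beta:=\big(f(u,w_\beta),\,w_\beta\big).
\end{equation}

\begin{lem}\label{lem:apriori}
The following hold simultaneously for all perturbations and all $z$ in the stated ranges. With very high probability, $\|W\|\le5/2$, $|\lambda_\beta|\le5/2$ for $\beta\in\cA$, and
\begin{equation}\label{Gbound}
\max_{0\le i,j\le N}|\cG_{ij}(z)|\le C,\qquad z\in\mathcal E .
\end{equation}
Furthermore,
\begin{gather}
\|w_\beta\|_\infty+f|(u,w_\beta)|\prec N^{-1/2},\qquad\beta\in\cA,\label{deloc}\\
\sup_t\Big|\#\{\beta:\lambda_\beta\le t\}-N\int_{-\infty}^t\varrho_{sc}\Big|\prec1 .\label{count}
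\end{gather}
For $z=E+\ii\eta$ with $|E|\le3$ and $N^{-1}\le\eta\le1$,
\begin{equation}\label{det}
\sum_\beta\frac1{|\lambda_\beta-z|}\prec N,\qquad\log|\det(H-z)|\le N\Big(\frac{E^2}4-\frac12\Big)+N\eta+O_\prec(1).
\end{equation}
Without perturbation, $\lambda_\beta-\gamma_\beta\prec N^{-2/3}$ for $\beta\in\cA$.
\end{lem}

\begin{proof}
The statements on $\|W\|$ and $\lambda_\beta$, and \eqref{count}, follow from rigidity and interlacing. For $f>0$ and no perturbation, the Schur complement formula gives $\cG_{00}=-(1/f+(\e,(W-z)^{-1}\e))^{-1}$. This is bounded because $|m_{sc}|\ge c$ on $\mathcal E$. The same formula and Theorem~\ref{thm:ll} bound the other entries, and the case $f=0$ is immediate. A net in $z$ and \eqref{resid} give \eqref{Gbound}. Taking the imaginary part of \eqref{spec} at $z=\lambda_\beta+\ii N^{-1+\epsilon}$ gives \eqref{deloc}, for every choice of eigenvectors.

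For \eqref{det}, integrate by parts against \eqref{count} and use $\|H\|\le N$. Recall that $\int\log|t-E|\varrho_{sc}(t)\,\dd t\le E^2/4-1/2$ for real $E$. The $\eta$-derivative of $\int\log|t-z|\varrho_{sc}(t)\,\dd t$ is $\Im m_{sc}(z)\le1$.
\end{proof}

\subsection{Interpolation of derivatives}
If $h$ is smooth on the cube $[-r,r]^d$ and $n\le n'$, then
\begin{equation}\label{interp}
\sup|\nabla^nh|\le C_{d,n'}\,r^{-n}\big(\sup|h|+r^{n'}\sup|\nabla^{n'}h|\big).
\end{equation}
This classical inequality follows by rescaling to $r=1$, comparing $h$ with its Taylor polynomial of degree $n'-1$, and using the equivalence of norms on such polynomials.

All random variables whose expectations we estimate through $\prec$ have moments bounded by powers of $N$. We can therefore pass from $\prec$ to expectations, and we do so without comment.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

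Fix $\alpha\in\cA$ and write $\lambda:=\lambda_\alpha$ and $x:=\sqrt Nw_\alpha\in\Sp$. Our first proposition says that $x$ avoids sets of very small spherical measure. It also says that, in linear statistics, $\xi_{ij}-\lambda x_ix_j/\sqrt N$ and $\zeta_{ij}$ behave like noise independent of $x$.

\begin{pro}\label{pro:plant}
Consider an admissible ensemble and a deterministic perturbation, and fix $K\ge1$.
\begin{enumerate}
\item[(i)] Let $\cB\subset\Sp$ be a deterministic Borel set whose $N^{-K}$-neighborhood has $\nu$-measure at most $\exp(-N^{1/K})$. Then $x\notin\cB$ with very high probability.
\item[(ii)] Let $a=(a_{ij})_{i<j}:\Sp\to\R^{N(N-1)/2}$ be deterministic and $N^K$-Lipschitz. Then
\[
\Big|\sum_{i<j}a_{ij}(x)\Big(\xi_{ij}-\frac{\lambda x_ix_j}{\sqrt N}\Big)\Big|+\Big|\sum_{i<j}a_{ij}(x)\zeta_{ij}\Big|\prec|a(x)|+N^{-1}.
\]
\end{enumerate}
\end{pro}

We use it to smooth the signs. Fix a smooth odd function $S:\R\to[-1,1]$ with $S=1$ on $[1,\infty)$. For $\kappa>0$ put $s^\kappa_i:=S(x_i/\kappa)$ and $b_\kappa:=\E\, g_1S(g_1/\kappa)$. Put also $s^0:=s$ and $b_0:=b$. In analogy with \eqref{X123}, define $X^\kappa\in\R^4$ by
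\begin{equation}\label{Xk}
\begin{aligned}
X_1^\kappa&:=(u,s^\kappa),&X_3^\kappa&:=\frac1{\sqrt N}\sum_{i<j}\Big(W_{ij}-\frac{\lambda x_ix_j}N\Big)s^\kappa_is^\kappa_j,\\
X_2^\kappa&:=\frac1{\sqrt N}\sum_i(x_is_i^\kappa-b_\kappa),\qquad&X_4^\kappa&:=\frac1{\sqrt N}\sum_{i<j}Z_{ij}s^\kappa_is^\kappa_j .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:smooth}
Let $\kappa=N^{-\delta}$. For any deterministic perturbation,
\begin{equation}\label{Xbound}
|X^\kappa|+\|Ws^\kappa\|_\infty+\|Zs^\kappa\|_\infty\prec1,\qquad\#\{i:|x_i|\le\kappa\}\prec1+N\kappa .
\end{equation}
Without perturbation, $|X^0-X^\kappa|\prec\kappa^{1/2}$.
\end{lem}

\begin{proof}
We prove \eqref{Xbound} both for $\kappa$ and for $\kappa':=N^{-2}$, and we compare $X^\kappa$ with $X^{\kappa'}$.

First replace $x$ by the uniform vector $y=\sqrt Ng/|g|$. Each bound in this paragraph holds, up to a factor $N^\epsilon$, with probability at least $1-\exp(-N^{c(\epsilon)})$. The number of coordinates with $|y_i|\le2\kappa$ is at most $1+N\kappa$, and likewise for $\kappa'$. Given the moduli $|y_i|$, the signs are independent. Hoeffding's inequality therefore bounds $X_1^\kappa$ and $X_1^{\kappa'}$ by $1$, and their difference by $\kappa^{1/2}$ if $u=\e$. The function $tS(t/\kappa)$ is $C$-Lipschitz uniformly in $\kappa$, and $|y_i-g_i|\le N^{-1/2}|g_i|$. So Gaussian concentration bounds $X_2^\kappa$ and $X_2^{\kappa'}$ by $1$. The function $t(S(t/\kappa)-S(t/\kappa'))$ is $C$-Lipschitz and supported in $[-\kappa,\kappa]$. Replacing $y_i$ by $g_i$ and using Hoeffding's inequality thus bounds $X_2^\kappa-X_2^{\kappa'}$ by $\kappa$.

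These bounds are stable under moving $y$ by $N^{-10}$, once $2\kappa$ is replaced by $\kappa$ in the count. By Proposition~\ref{pro:plant}(i) they hold for $x$, in the sense of $\prec$.

The bounds on $X_3$ and $X_4$ follow from Proposition~\ref{pro:plant}(ii) with $a_{ij}=s^\kappa_is^\kappa_j/N$. For the $i$-th coordinates of $Ws^\kappa$ and $Zs^\kappa$, take $a_{ij}=s_j^\kappa/\sqrt N$ on the pairs containing $i$, and use \eqref{deloc}. The perturbation and the diagonal contribute $O_\prec(1)$. The same applies to $\kappa'$. The coefficient vectors for $X_3^\kappa$ and $X_3^{\kappa'}$ are at distance $O_\prec(\kappa^{1/2})$, and similarly for $X_4$. Hence $|X^\kappa-X^{\kappa'}|\prec\kappa^{1/2}$ without perturbation.

Finally, $s^0-s^{\kappa'}$ has $O_\prec(1)$ nonzero coordinates. Together with the bounds on $Ws^{\kappa'}$ and $Zs^{\kappa'}$, this gives $|X^0-X^{\kappa'}|\prec N^{-1/2}$.
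\end{proof}

From now on $\kappa:=N^{-\delta}$. As in \cite{TV11}, we exclude small gaps by means of
\[
Q:=\frac1{N^2}\sum_{\beta\ne\alpha}\frac1{(\lambda_\beta-\lambda)^2}\in(0,\infty].
\]
Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. For a fixed monomial $\Theta$ in four variables, of even degree in the first one, set
\begin{equation}\label{F}
F(\omega):=\chi(N^{-\delta}Q)\,\Theta(X^\kappa).
\end{equation}
This is a smooth function of the configuration, and it does not depend on the sign of $x$.

\begin{pro}\label{pro:comp}
Let $\delta$ be a sufficiently small absolute constant. If $\E$ and $\E'$ refer to two homogeneous admissible ensembles with the same value of $\E\zeta_{12}^2$, then $|\E F-\E'F|\le N^{-1/4}$.
\end{pro}

By the \emph{Gaussian ensemble} we mean the one in which $W$ is a GOE matrix and the $\zeta_{ij}$ are centered Gaussians of variance $\varsigma^2$, independent of $W$. The following extension of Lemma~\ref{lem:goe} is proved in Section~\ref{sec:rev}.

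\begin{lem}\label{lem:gauss}
In the Gaussian ensemble, $\P(Q>N^\delta)\le N^{-\delta/4}$ and $\E\Theta(X^\kappa)\to\E\Theta(X^*)$. Here $X^*$ has independent centered Gaussian coordinates with variances $v_0$, $1-\frac3\pi$, $\frac12(1-\frac2\pi)^2$ and $\frac12\varsigma^2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $\zeta_{ij}:=\psi(\xi_{ij})-\mu-\rho\xi_{ij}$ we obtain a homogeneous admissible ensemble. Lemma~\ref{lem:smooth} gives $|X^0|\prec1$. By \eqref{decomp}, the identity \eqref{linear} and $\lambda-\gamma_\alpha\prec N^{-2/3}$,
\begin{equation}\label{final}
\frac{\Phi_\alpha-\frac\rho\pi\gamma_\alpha N^{3/2}}N=\frac\mu2\big((X_1^0)^2-1\big)+\rho b\gamma_\alpha X_2^0+\rho X_3^0+X_4^0+O_\prec(N^{-1/6}).
\end{equation}
Since $M_\alpha=\sqrt N|X_1^0|$, this proves \eqref{main1}.

Proposition~\ref{pro:comp} with $\Theta=1$ and Lemma~\ref{lem:gauss} show that $\E[1-\chi(N^{-\delta}Q)]\le2N^{-\delta/4}$, both in our ensemble and in the Gaussian one. As $|X^\kappa|\prec1$, we get $\E F=\E\Theta(X^\kappa)+o(1)$ in both ensembles, for every $\Theta$. Proposition~\ref{pro:comp} and Lemmas~\ref{lem:smooth} and~\ref{lem:gauss} now give $\E\Theta(X^0)\to\E\Theta(X^*)$. If we multiply $X_1^0$ by an independent uniform sign, then all moments of $X^0$ converge to those of $X^*$, and hence so does its law. Now \eqref{main2} follows from \eqref{final}.
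\end{proof}

\section{Proof of Proposition~\ref{pro:plant}}\label{sec:plant}

If $H$ has a density, the Kac--Rice formula expresses the law of an eigenvector through a determinant and the density of $(H-E)y$ at zero; see \cite{Osm} for a related formula for Gaussian divisible matrices. We obtain a substitute for general entries by adding a tiny noise to $x$. The event $Hy\approx Ey$ is then made typical by a rank one exponential tilt, as in \cite{GH}.

Throughout this section $L:=N^\epsilon$, where $0<\epsilon<10^{-3}$ is fixed. We also fix $D\ge1$ and let
\[
L^{-1}\le T\le N^D,\qquad 1\le R\le L^{10},\qquad\sigma:=\frac{L^4}{T\sqrt N}.
\]
We denote by $\varphi_\sigma$ the centered Gaussian density on $\R^N$ with covariance $\sigma^2$ times the identity.

\subsection{A density bound}
For discrete entries, $Wy$ is spread out on small scales only if $y$ has no arithmetic structure. We use a variant of the least common denominator of \cite{RV}, which was applied to eigenvectors in \cite{NTV}. Put
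\[
d_y(t):=\Big(\frac1N\sum_j|\mathrm e^{\ii ty_j}-1|^2\Big)^{1/2},
\]
and call $y$ \emph{$(T,c)$-aperiodic} if $d_y(t)\ge c\min\{|t|,1\}$ for $|t|\le T$. By the triangle inequality,
\begin{equation}\label{transfer}
\|y-y'\|_\infty\le L^{-2}T^{-1}\quad\Longrightarrow\quad|d_y(t)-d_{y'}(t)|\le L^{-1}\min\{|t|,1\}\quad\text{for }|t|\le LT .
\end{equation}
For $y\in\Sp$ and $|E|\le3$ define
\[
\tau_{ij}:=\frac{Ey_iy_j}{(1+\delta_{ij})\sqrt N},\qquad p_n:=\sum_iy_i^n,\qquad U(y):=N^{-3/2}(p_1^2+p_3^2).
\]
We consider families $q=(q_{ij})_{i<j}$ of vectors in $\R^2$ with
\begin{equation}\label{qcond}
|q_{ij}|\le L^{-1},\qquad\sum_{i<j}|q_{ij}|^2\le R^2 .
\end{equation}
Let $\widetilde\E$ denote expectation under the product measure whose density with respect to $\P$ is proportional to $\exp\big(\sum_{i\le j}\tau_{ij}\xi_{ij}+\sum_{i<j}q_{ij}\cdot(\xi_{ij},\zeta_{ij})\big)$.

\begin{lem}\label{lem:density}
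Let $y\in\Sp$ be $(T,\frac14)$-aperiodic with $\|y\|_\infty\le2L$, and let $\sigma'\in[\sigma/2,2\sigma]$. Then
\[
\sup_{v\in\R^N}\widetilde\E\,\varphi_{\sigma'}(Wy-v)\le(2\pi)^{-N/2}\exp\big(C(L^{11}+L^2R+U(y))\big).
\]
\end{lem}

The proof is given in Appendix~\ref{app}. The exact constant $(2\pi)^{-N/2}$ is essential below.

\subsection{The law of a noisy eigenvector}

\begin{lem}\label{lem:step}
Suppose that $x$ is $(T,\frac12)$-aperiodic with very high probability. On an enlarged probability space there are a random vector $\hat x\in\Sp$ and an event $\Omega$ of very high probability with the following properties. On $\Omega$ we have $\|\hat x-x\|_\infty\le L^{-2}T^{-1}$. For every Borel set $\cB\subset\Sp$ and every Borel map $y\mapsto q(y)$ satisfying \eqref{qcond},
\begin{equation}\label{step}
\E\Big[\mathbf 1_\Omega\mathbf 1_{\hat x\in\cB}\exp\Big(\sum_{i<j}q_{ij}(\hat x)\cdot\Big(\xi_{ij}-\frac{\lambda\hat x_i\hat x_j}{\sqrt N},\,\zeta_{ij}\Big)\Big)\Big]\le\mathrm e^{C(L^{18}+R^2)}\,\nu(\cB)^{1/2}.
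\end{equation}
\end{lem}

\begin{proof}
Let $\eta:=L^{18}/N$ and $z:=\lambda+\ii\eta$. With an independent standard Gaussian vector $g$, set
\[
h:=\sigma|H-z|^{-1}g,\qquad x+h=:r\hat x,\qquad r>0,\quad\hat x\in\Sp .
\]
Let $E$ be the point nearest to $\lambda$ in a deterministic grid of mesh $\sigma^2N^{-3}$ in $[-3,3]$.

The conditional covariance of $h$ is $L^{-10}T^{-2}\Im G(z)$. Hence \eqref{Gbound} gives $\|h\|_\infty+f|(u,h)|\le L^{-4}T^{-1}$ with very high probability. By \eqref{deloc} we then have $|r-1|\le L^{-3}$ and $\|\hat x-x\|_\infty\le L^{-2}T^{-1}$. By \eqref{transfer}, $\hat x$ lies in the set $\Sp'$ of vectors satisfying the hypotheses of Lemma~\ref{lem:density}. Moreover, \eqref{det} yields
\[
r^2(\hat x,(H-\lambda)\hat x)=(h,(H-\lambda)h)\prec N\sigma^2\le L^{10}.
\]
The term $fuu^\top$ and the perturbation of $W$ contribute $O(L^2)$ to $(\hat x,H\hat x)$. So, with $y=\hat x$ in the definition of $\tau$, we have with very high probability
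\begin{equation}\label{tiltlower}
\sum_{i\le j}\tau_{ij}\xi_{ij}\ge\frac{NE^2}2-CL^{11}.
\end{equation}
Let $\Omega$ be the event on which all these bounds hold, $\|W\|\le5/2$, and the error term in the determinant bound \eqref{det} is at most $L$.

Since $(H-\lambda)x=0$, the conditional density of $x+h$ at a point $v$ is at most $|\det(H-z)|\,\varphi_\sigma((H-\lambda)v)$. For $|v|\le2\sqrt N$, and for $H$ satisfying the conditions in $\Omega$, this is at most
\[
\exp\Big(\frac{NE^2}4-\frac N2+CL^{18}\Big)\varphi_\sigma\big((H-E)v\big).
\]
In polar coordinates $v=ry$ we have $\dd v=c_Nr^{N-1}\dd r\,\nu(\dd y)$ with $c_N\le N(2\pi\mathrm e)^{N/2}$, and $\varphi_\sigma(r\,\cdot)=r^{-N}\varphi_{\sigma/r}$. Replacing $\lambda$ by $E$ in the exponent in \eqref{step} costs a bounded factor. By \eqref{tiltlower} we may insert the factor $\exp(\sum\tau_{ij}\xi_{ij}-NE^2/2+CL^{11})\ge1$. We then sum over the polynomially many values of $E$ and drop all conditions on the matrix. The left side of \eqref{step} is thus at most
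\begin{equation}\label{polar}
\mathrm e^{CL^{18}}\sup_{|E|\le3,\ \frac12\le r\le2}(2\pi)^{N/2}\mathrm e^{-NE^2/4}\int_{\cB\cap\Sp'}\mathcal M(y)\,\widetilde\E\,\varphi_{\sigma/r}\big((H-E)y\big)\,\nu(\dd y),
\end{equation}
where
\[
\mathcal M(y):=\E\exp\Big(\sum_{i\le j}\tau_{ij}\xi_{ij}+\sum_{i<j}q_{ij}(y)\cdot(\xi_{ij}-\tau_{ij},\zeta_{ij})\Big).
\]

Let $\Lambda$ be the cumulant generating function of a law in $\mathcal P$. Since $\E\xi^2=1$ and $\E\xi\zeta=0$, we have $\nabla\Lambda(\tau,0)=(\tau,0)+O(\tau^2)$. For small $\tau\in\R$ and $q\in\R^2$ it follows that
\[
\Lambda\big((\tau,0)+q\big)-q\cdot(\tau,0)=\frac{\tau^2}2+\frac{\tau^3}6\E\xi^3+O(\tau^4+|q|^2).
\]
We sum this over the pairs $i<j$. For $y\in\Sp'$ we have $\sum_{i<j}\tau_{ij}^2\le NE^2/2$, $\sum_{i<j}\tau_{ij}^4\le CL^4$ and $|\sum_{i<j}\tau_{ij}^3|\le C(U(y)+1)$. The $O(N)$ pairs that meet $I$ contribute $o(1)$ to the cubic term. The diagonal contributes at most $C\sum_i\tau_{ii}^2\le CL^2$. Hence
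\[
\log\mathcal M(y)\le\frac{NE^2}4+C\big(L^4+R^2+U(y)\big).
\]
We insert this and Lemma~\ref{lem:density} into \eqref{polar}. All factors exponential in $N$ cancel, and we are left with $\mathrm e^{C(L^{18}+R^2)}\int_{\cB\cap\Sp'}\mathrm e^{CU}\dd\nu$. Given moduli $|y_i|\le2L$, the sums $p_1$ and $p_3$ are Rademacher sums with variance at most $CL^4N=o(N^{3/2})$. Therefore $\int_{\|y\|_\infty\le2L}\mathrm e^{2CU}\dd\nu\le2$, and the Cauchy--Schwarz inequality gives \eqref{step}.
\end{proof}

\subsection{Induction on scales}

\begin{proof}[Proof of Proposition~\ref{pro:plant}]
We first verify the hypothesis of Lemma~\ref{lem:step}. It holds for $T=L^{-1}$ because $\|x\|_\infty\le L$ with very high probability. Suppose that it holds for some $T\le N^D$, and let $\cB$ be the set of vectors in $\Sp$ that are not $(LT,\frac34)$-aperiodic.

We claim that $\nu(\cB)\le\mathrm e^{-cN}$. Indeed, $\E|\mathrm e^{\ii tg_1}-1|^2=2(1-\mathrm e^{-t^2/2})\ge0.78\min\{t^2,1\}$. For a large constant $C$, the variables $|\mathrm e^{\ii tg_j}-1|^2\mathbf 1_{|g_j|\le C}/\min\{t^2,1\}$ are thus bounded and have mean at least $\frac34$. The claim follows from Hoeffding's inequality, a net of polynomial size in $t$, and the concentration of $|g|$.

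By \eqref{step} with $q=0$ and $R=1$, we have $\hat x\notin\cB$ with very high probability. By \eqref{transfer}, $x$ is then $(LT,\frac12)$-aperiodic. After a bounded number of steps, Lemma~\ref{lem:step} applies with $T=N^D$. We choose $D=K+10$, so that $|\hat x-x|\le N^{-K-9}$ on $\Omega$.

For (i), take $\epsilon<1/(20K)$ and apply \eqref{step} with $q=0$ and $R=1$ to the neighborhood of the given set.

For (ii), we may replace $x$ by $\hat x$, by the Lipschitz assumption. Take $R=L^{10}$ and let $\mathbf n$ be one of $\pm(1,0)$, $\pm(0,1)$. Put $q_{ij}(y):=R\,\mathbf n\,a_{ij}(y)/|a(y)|$ if $|a_{ij}(y)|<R^{-2}|a(y)|$, and $q_{ij}(y):=0$ otherwise. By \eqref{step} with $\cB=\Sp$ and Markov's inequality, the exponent in \eqref{step} is at most $R^3$ with very high probability. So the pairs of the first kind contribute at most $R^2|a|$ to each sum in (ii). If $a\ne0$, there are at most $R^4$ other pairs. Their coefficients have $\ell^1$-norm at most $R^2|a|$, so they contribute $O_\prec(R^2|a|)$. Since $\epsilon$ is arbitrary, (ii) follows.
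\end{proof}

\section{Proof of Proposition~\ref{pro:comp}}\label{sec:comp}

In this section we write $s$ and $X$ for $s^\kappa$ and $X^\kappa$. The symbol $O_*(t)$ denotes a quantity bounded by $N^{C\delta}t$ for large $N$, where $C$ is an absolute constant.

\subsection{Derivative bounds}
Differentiating \eqref{Xk} term by term loses a factor $\sqrt N$. We recover it by combining analyticity with the bound $|X|\prec1$ for perturbed configurations.

\begin{lem}\label{lem:der}
Consider an admissible ensemble. Let $\partial^n$ be a derivative of fixed order $n$ in the coordinates $W_{ij},Z_{ij},u_i$ with $i,j\in I$. Then
\[
\sup_{\|\theta\|_\infty\le N^{-5\delta}}|\partial^nF(\omega+\theta)|\prec N^{5\delta n}.
\]
If $\partial^n$ contains a derivative in some $Z_{ij}$, the bound improves by a factor $N^{-1/2}$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the cube $\|\theta\|_\infty\le N^{-5\delta}$. We work on the event of Lemma~\ref{lem:apriori}, with $\epsilon$ much smaller than $\delta$. If $Q>2N^\delta$ on $\mathcal C$, there is nothing to prove. Otherwise pick $\theta_0\in\mathcal C$ with $Q\le2N^\delta$, and for the moment let $\lambda,x,\cG$ refer to $\theta_0$.

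All other eigenvalues are at distance at least $4r$ from $\lambda$, where $r:=N^{-1-\delta/2}/8$. Let $r\le|z-\lambda|\le2r$ and $z':=\lambda+\ii N^{-1+\epsilon}$. By \eqref{spec} and the Cauchy--Schwarz inequality,
\[
|\cG_{ij}(z)-\cG_{ij}(z')|\le C\,\frac{\Im z'}r\max_k\Im\cG_{kk}(z').
\]
Thus all entries of $\cG(z)$ are bounded by $N^\delta$ on this annulus. For \emph{complex} $\theta$ with $\|\theta-\theta_0\|_\infty\le N^{-2\delta}$, the Neumann series in \eqref{resid} converges and $\|\mathcal T\|\le CN^{-2\delta}$. Hence $H(\theta)$ has no eigenvalue in the annulus and exactly one eigenvalue $\lambda(\theta)$ inside it. This eigenvalue and its Riesz projection $\Pi(\theta)$ are analytic in $\theta$.

The matrix $\cG(z)$ maps the vector $(0,x)$ to $(f(u,x),x)/(\lambda-z)$. Integrating \eqref{resid} over a circle and using \eqref{deloc}, we obtain
\[
\|\Pi(\theta)x-x\|_\infty\le CN^{\delta}N^{-2\delta}N^\epsilon=o(1).
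\]
So $x(\theta):=\sqrt N\,\Pi x/((\Pi x)^\top\Pi x)^{1/2}$ is analytic, with entries bounded by $CN^\epsilon$. The function
\[
Q(\theta)=\frac1{N^2}\Tr\Big(\frac1{2\pi\ii}\oint_{|z-\lambda|=2r}\frac{(H(\theta)-z)^{-1}}{z-\lambda(\theta)}\,\dd z\Big)^2
\]
is analytic and bounded by $N^C$. Cauchy's estimates and the chain rule give, on $\mathcal C$ and for all $m$,
\begin{equation}\label{crude}
|\nabla^ms_i|\le C_mN^{4\delta m},\qquad|\nabla^mX|+|\nabla^mQ|\le C_mN^{C+4\delta m},
\end{equation}
where $C$ does not depend on $m$.

Lemma~\ref{lem:smooth} on a deterministic net of polynomial size, together with \eqref{crude}, gives $\sup_{\mathcal C}|X|\prec1$. By first order perturbation theory and \eqref{deloc}, each $\lambda_\beta$ with $\beta\in\cA$ varies by $O_\prec(N^{-1-5\delta})$ over $\mathcal C$. This is much less than $r$, so $\sup_{\mathcal C}Q\le CN^\delta$. Applying \eqref{interp} with $n'$ large, we get
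\[
|\nabla^mX|+N^{-\delta}|\nabla^mQ|\prec N^{5\delta m}\quad\text{on }\mathcal C .
\]
The first claim follows by the chain rule. The second follows in the same way from $\partial F/\partial Z_{ij}=N^{-1/2}s_is_j\,\chi(N^{-\delta}Q)\,(\partial_4\Theta)(X)$.
\end{proof}

On the support of $F$, the eigenvalue $\lambda$ is isolated by at least $N^{-2}$. So every derivative of $F$ is bounded by a power of $N+\|W\|+\|Z\|$, and Lemma~\ref{lem:der} also holds in expectation. Since the matrix entries are $O_\prec(N^{-1/2})$, the lemma controls all the Taylor remainders below.

\subsection{The third order terms}
The gain from an index that occurs an odd number of times is familiar from Green function comparisons; see for instance \cite{SX}. Here it follows from an exact symmetry.

\begin{lem}\label{lem:third}
In a homogeneous ensemble, $\E\,\partial^3F=O_*(N^{-1})$ for every third order derivative $\partial^3$ in the variables $(W_{12},Z_{12})$.
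\end{lem}

\begin{proof}
The function $F$ is invariant under the simultaneous change of sign of $u_i$ and of all pairs $(W_{ik},Z_{ik})$, $k\ne i$. Indeed, this preserves the spectrum and changes the signs of $x_i$ and $s_i$ only. Call a derivative $F'$ of $F$ \emph{odd at $i$} if it contains an odd number of differentiations in these variables. The symmetry then maps $F'$ to $-F'$.

Consider any admissible ensemble, with $u$ perturbed subject to $\|u\|_\infty\le N^{-1/2}$. Let $F'$ be odd at $i$, and change the signs one at a time. A pair and its negative have the same first and second moments. Taylor expansion therefore gives
\begin{equation}\label{flip}
2\,\E F'=\int_{-u_i}^{u_i}\E\,\partial_{u_i}F'\big|_{u_i=t}\,\dd t+N^{-3/2}\sum_{k\ne i}\sum_{\partial^3}c_{k,\partial^3}\,\E^{(k)}\partial^3F'+O_*(N^{-1}).
\end{equation}
Here $\partial^3$ runs over the third order derivatives in $(W_{ik},Z_{ik})$, and the coefficients are bounded. The expectations $\E^{(k)}$ refer to intermediate ensembles, which are of the same type once $i$ is added to $I$. In particular, $\E F'=O_*(N^{-1/2})$ in all such ensembles whenever $F'$ is odd at some index.

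The derivative in the lemma is odd at both $1$ and $2$. Apply \eqref{flip} with $i=1$. The terms with $k=2$ are $O_*(N^{-3/2})$. All other derivatives on the right are still odd at $2$, so their expectations are $O_*(N^{-1/2})$.
\end{proof}

\subsection{Approximate symmetries}
Let $\partial_{ij}=\partial_{ji}:=\partial/\partial W_{ij}$. Then $D_V:=\sum_{i\le j}V_{ij}\partial_{ij}$ is the derivative in the direction of a symmetric matrix $V$. For $i\ne j$, let $\Gamma$ be the matrix with $\Gamma_{ij}=1$, $\Gamma_{ji}=-1$ and all other entries zero. Define
\begin{align}
\cR_{ij}&:=D_{\Gamma W-W\Gamma}=\sum_{k\ne i,j}(W_{jk}\partial_{ik}-W_{ik}\partial_{jk})+2W_{ij}(\partial_{ii}-\partial_{jj})+(W_{jj}-W_{ii})\partial_{ij},\label{R}\\
\cD_n&:=N^{-1}D_{W^n},\qquad n=0,1,3 .\notag
\end{align}

\begin{lem}\label{lem:sym}
Let $P$ be a product of at most four derivatives $\partial_{kl}$. In a homogeneous ensemble,
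\[
\E\,P\cR_{ij}F=O_*(N^{-1/2}),\qquad\E\,P\cD_nF=O_*(N^{-1/2}).
\]
\end{lem}

\begin{proof}
Let $h$ be $\cR_{ij}F$ or $\cD_nF$, viewed as a function of the perturbations of size at most $N^{-6\delta}$ of the entries occurring in $P$. By Lemma~\ref{lem:der} and a union bound, $\sup|\nabla^mh|\prec N^{C+5\delta m}$ for every $m$. By \eqref{interp} and a net argument, it suffices to show that $h\prec N^{-1/2+5\delta}$ at each deterministic such perturbation. We may assume $Q\le2N^\delta$. Note that
\begin{equation}\label{X3form}
2\sqrt NX_3=(s,Ws)-\sum_kW_{kk}s_k^2-\frac\lambda N\Big((x,s)^2-\sum_kx_k^2s_k^2\Big).
\end{equation}

\emph{Rotations.} Differentiate along $(W,u)\mapsto(\mathrm e^{t\Gamma}W\mathrm e^{-t\Gamma},\mathrm e^{t\Gamma}u)$ at $t=0$, with $Z$ fixed. The spectrum is constant and $\dot x=\Gamma x$. So $\dot s$ is supported on $\{i,j\}$, with entries $O_\prec(N^\delta)$. By \eqref{Xbound},
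\[
\frac{\dd}{\dd t}(s,Ws)=2(\dot s-\Gamma s,Ws)\prec N^\delta,\qquad\frac{\dd}{\dd t}(s,Zs)=2(\dot s,Zs)\prec N^\delta .
\]
In each of the remaining sums in $X_1$, $X_2$ and \eqref{X3form}, only two summands move. Hence $|\dot X|\prec N^{-1/2+\delta}$ and $\dot F\prec N^{-1/2+\delta}$. The vector $\dot u=\Gamma\e$ has two nonzero entries, of size $N^{-1/2}$. Lemma~\ref{lem:der} thus gives $\dot F-\cR_{ij}F\prec N^{-1/2+5\delta}$.

\emph{Powers of $W$.} We claim that
\begin{equation}\label{almostdiag}
(w_\beta,W^nw_{\beta'})=\lambda_\beta^n\delta_{\beta\beta'}+O_\prec(N^{-1}),\qquad\beta,\beta'\in\cA .
\end{equation}
This is trivial for $f=0$. For $f>0$, use $Ww_\beta=\lambda_\beta w_\beta-f(u,w_\beta)u$ and \eqref{deloc}. Induction on $n$ gives first $(u,W^nw_\beta)\prec N^{-1/2}$ and then \eqref{almostdiag}.

In the direction $\dot W=W^n$ we have $|\dot\lambda|\le C$ and
\[
\dot x=\sum_{\beta\ne\alpha}\frac{(w_\beta,W^nx)}{\lambda-\lambda_\beta}w_\beta,\qquad
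\dot Q=-\frac2{N^2}\sum_{\beta\ne\alpha}\frac{(w_\beta,W^nw_\beta)-(w_\alpha,W^nw_\alpha)}{(\lambda_\beta-\lambda)^3}.
\]
The outlier, if present, is of order $\sqrt N$ and contributes $O(1)$. By \eqref{almostdiag}, $|\dot x|^2\prec NQ+1$ and $\dot Q\prec1+Q^{3/2}$. The gradient of $X$ with respect to $x$ has norm $O_\prec(N^\delta)$. The explicit dependence of $X_3$ on $W$ and $\lambda$ contributes $O(\sqrt N)$. Hence $D_{W^n}F\prec N^{1/2+2\delta}$.
\end{proof}

\subsection{The fourth order and diagonal terms}

\begin{lem}\label{lem:fourth}
In a homogeneous ensemble, $\E\,\partial_{12}^4F=O_*(N^{-1/2})$ and $\E\,\partial_{11}^2F=O_*(N^{-1/2})$.
\end{lem}

\begin{proof}
Write $\langle P\rangle:=\E\,PF$, and write $\approx$ for equality up to $O_*(N^{-1/2})$. The value of $\langle P\rangle$ is invariant under permutations of the indices. Let $F'$ be a derivative of $F$, and let $e_1,\dots,e_m$, $m\le3$, be distinct unordered index pairs. Taylor expansion in each of the independent centered variables $W_{e_l}$ gives
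\begin{align}
\E[W_{e_1}\cdots W_{e_m}F']&=\prod_{l}\E W_{e_l}^2\cdot\E\,\partial_{e_1}\cdots\partial_{e_m}F'+O_*(N^{-m-1/2}),\label{stein}\\
\E[W_{e_1}^2W_{e_2}F']&=\E W_{e_1}^2\,\E W_{e_2}^2\,\E\,\partial_{e_2}F'+O_*(N^{-5/2}).\label{stein2}
\end{align}

\emph{Rotations.} Apply \eqref{stein} with $m=1$ to \eqref{R}. The leading terms cancel for each $k$, so $\E\,\cR_{ij}PF\approx0$. Together with Lemma~\ref{lem:sym}, this gives $\langle[P,\cR_{ij}]\rangle\approx0$. The map $P\mapsto[P,\cR_{ij}]$ is a derivation, and for $k\ne i,j$ it sends
\[
\partial_{jk}\mapsto\partial_{ik},\qquad\partial_{ik}\mapsto-\partial_{jk},\qquad\partial_{ij}\mapsto2(\partial_{ii}-\partial_{jj}),\qquad\partial_{ii}\mapsto-\partial_{ij}.
\]
We use $\cR_{13}$ with $P=\partial_{12}^3\partial_{23}$, then $\cR_{24}$ with $P=\partial_{12}^2\partial_{23}\partial_{34}$, and finally $\cR_{12}$ with $P=\partial_{11}\partial_{12}$. This gives
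\begin{equation}\label{ward}
\begin{aligned}
\langle\partial_{12}^4\rangle&\approx3\langle\partial_{12}^2\partial_{23}^2\rangle,\\
\langle\partial_{12}^2\partial_{23}^2\rangle&\approx\langle\partial_{12}^2\partial_{34}^2\rangle+2\langle\partial_{12}\partial_{23}\partial_{34}\partial_{41}\rangle,\\
\langle\partial_{11}^2\rangle&\approx\langle\partial_{11}\partial_{22}\rangle+\tfrac12\langle\partial_{12}^2\rangle .
\end{aligned}
\end{equation}
It remains to show that the four terms on the right of the last two lines are negligible.

\emph{Powers of $W$.} By Lemma~\ref{lem:sym},
\[
0\approx\E\,\partial_{11}\cD_0F\approx\langle\partial_{11}\partial_{22}\rangle .
\]
For $P\in\{1,\partial_{12}^2\}$ we have $P\cD_1=\cD_1P+N^{-1}(\deg P)P$. So Lemma~\ref{lem:sym} and \eqref{stein} give
\[
0\approx\E\,\cD_1PF\approx\tfrac12\langle\partial_{34}^2P\rangle .
\]
Thus $\langle\partial_{12}^2\rangle\approx0$ and $\langle\partial_{12}^2\partial_{34}^2\rangle\approx0$.

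A direct computation gives $\E((W^3)_{11})^2=O(N^{-1})$, so the diagonal part of $\cD_3$ is negligible. Therefore
\[
0\approx2\,\E\,\cD_3F\approx(N-1)\sum_{k,l}\E[W_{1k}W_{kl}W_{l2}\,\partial_{12}F].
\]
By \eqref{stein}, the terms in which $1,2,k,l$ are distinct contribute $\langle\partial_{12}\partial_{23}\partial_{34}\partial_{41}\rangle$, up to $O_*(N^{-1/2})$. By \eqref{stein2}, the terms with $l=1$, $k\ge3$ and those with $k=2$, $l\ge3$ together contribute $2\langle\partial_{12}^2\rangle\approx0$. The four expectations with $k,l\le2$ are $O_*(N^{-3/2})$. The remaining $O(N)$ expectations contain three distinct entries, so each is $O_*(N^{-3})$ by \eqref{stein}. We conclude that $\langle\partial_{12}\partial_{23}\partial_{34}\partial_{41}\rangle\approx0$, and the lemma follows from \eqref{ward}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:comp}]
As in \cite{KY17}, we interpolate linearly between the two laws of each off-diagonal pair and of each diagonal entry. This gives homogeneous admissible ensembles $\E_t$, $0\le t\le1$. The derivative $\frac{\dd}{\dd t}\E_tF$ is a sum over $i\le j$. Each term is the difference of two expectations, in which the variables at position $(i,j)$ have one or the other of the two laws.

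For $i<j$, expand to fourth order around $(W_{ij},Z_{ij})=(0,0)$. The terms of order at most two cancel, by \eqref{class} and the assumption on $\E\zeta_{12}^2$. The remainder is $O_*(N^{-5/2})$. Because the pair is centered, the expectation of a derivative at $(W_{ij},Z_{ij})=(0,0)$ differs from its $\E_t$-expectation by $O_*(N^{-1})$. The third order terms are thus $N^{-3/2}O_*(N^{-1})$, by Lemma~\ref{lem:third}. The fourth order terms are $N^{-2}O_*(N^{-1/2})$, by Lemma~\ref{lem:fourth} and the last statement of Lemma~\ref{lem:der}.

For $i=j$, expand to second order. By Lemma~\ref{lem:fourth} the difference is $O_*(N^{-3/2})$. Summing over all positions gives $\frac{\dd}{\dd t}\E_tF=O_*(N^{-1/2})$ uniformly in $t$. This proves the proposition for small $\delta$.
\end{proof}

\section{The Gaussian case revisited}\label{sec:rev}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
\emph{Small gaps.} We use an argument from \cite{NTV}. By \eqref{count}, $Q\prec1+(N\mathfrak d)^{-2}$, where $\mathfrak d$ is the distance from $\lambda$ to the other eigenvalues. So it suffices to bound the probability that $|\lambda_\beta-\lambda|\le N^{-1-\delta/3}$ for a given $\beta=\alpha\pm1$.

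Remove the $i$-th row and column of $H$. Let $v$ be the unit eigenvector of the minor with index $\min\{\alpha,\beta\}$, and let $h$ be the removed column without its diagonal entry. Interlacing and the eigenvalue equation give $|w_\alpha(i)|\,|(v,h)|\le|\lambda_\beta-\lambda|$. Given the minor, $(v,h)$ is Gaussian with variance $1/N$. Thus the event $|(v,h)|\le2N^{-1/2-\delta/3}$ has probability $O(N^{-\delta/3})$ for each $i$. By \eqref{deloc}, with very high probability at least $N^{1-\epsilon}$ indices satisfy $|x_i|\ge\frac12$, and a small gap forces this event for all of them. Markov's inequality gives $\P(Q>N^\delta)\le N^{-\delta/4}$.

\emph{The limit law.} Give $x$ an independent uniform sign. Conditionally on $W$ and $x$, the variable $X_4^\kappa$ is centered Gaussian with variance $\varsigma^2/2+O_\prec(\kappa)$. It remains to treat the first three coordinates. For $f_0=0$ they are covered by Lemmas~\ref{lem:goe} and~\ref{lem:smooth}.

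Let $f_0>0$. Project $x$ onto $\e^\perp$ and rescale it to a vector $\bar x\in\Sp$. By \eqref{deloc}, $|x-\bar x|\prec N^{-1/2}$. So replacing $x$ by $\bar x$ changes $X^\kappa$ by $O_\prec(N^{-1/2+\delta})$. The law of $H$ is invariant under orthogonal maps fixing $\e$. Hence $\bar x$ is uniform on $\Sp\cap\e^\perp$, and we can represent it as
\[
\bar x_i=g_i-\frac1N\sum_jg_j-\frac{g_i}{2N}\sum_j(g_j^2-1)+O_\prec(N^{-1}).
\]
For $h(t)=S(t/\kappa)$ or $h(t)=tS(t/\kappa)$, Taylor expansion and Gaussian integration by parts give
\[
\frac1{\sqrt N}\sum_ih(\bar x_i)=\frac1{\sqrt N}\sum_i\Big(h(g_i)-g_i\,\E[g_1h(g_1)]-\frac{g_i^2-1}2\,\E[(g_1^2-1)h(g_1)]\Big)+O_\prec(N^{-1/2+2\delta}).
\]
It follows that $X_2^\kappa$ has the representation in \eqref{goe12}, while $X_1^\kappa=N^{-1/2}\sum_i(\sgn g_i-bg_i)+o(1)$ in every $L^p$. The new summand is odd and has variance $1-b^2=v_0$.

For $X_3^\kappa$, decompose $\bar s:=(S(\bar x_i/\kappa))_i$ as $a\bar x+a'\e+y$ with $y\perp\bar x,\e$. Then $a'\prec1$, and $|y|^2/N\to1-b^2$ in every $L^p$. Given $\bar x$, the law of $W$ is invariant under orthogonal maps fixing $\e$ and $\bar x$. In particular $(y,W\e)\prec1$. Moreover,
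\[
|W\bar x-\lambda\bar x+f(\e,x)\e|\prec N^{-1/2},\qquad f(\e,x)\prec1 .
\]
Hence $(\bar s,W\bar s)=\lambda a^2N+(y,Wy)+O_\prec(1)$. We also have $\sum_kW_{kk}\bar s_k^2=\Tr W+O_\prec(\kappa\sqrt N)$. By \eqref{X3form},
\[
X_3^\kappa=\frac{(y,Wy)}{2\sqrt N}+O_\prec(\kappa).
\]
The last step in the proof of Lemma~\ref{lem:goe} now applies to the compression of $W$ to $\{\e,\bar x\}^\perp$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:density}}\label{app}

The perturbation only shifts $v$, so we ignore it. Let $\Xi_{ij}$ be the characteristic function and $v_{ij}$ the variance of $\xi_{ij}$ under $\widetilde\E$. All tilting parameters are $o(1)$, so the tilted fourth moments are bounded. For all real $t$,
\begin{equation}\label{cf}
|\Xi_{ij}(t)|\le\exp\big(-\tfrac12(1-|\Xi_{ij}(t)|^2)\big)\le\exp\big(-\tfrac12v_{ij}t^2+Ct^4\big).
\end{equation}

\emph{Step 1: discarding a few coordinates.} Let $(\xi,\zeta)$ and $(\xi',\zeta')$ be independent, with the common untilted law of the pairs that do not meet $I$. For a small constant $c_1$, the event
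\[
\Omega_1:=\{|\xi-\xi'|\ge c_1,\ |\xi|+|\zeta|+|\xi'|+|\zeta'|\le c_1^{-1}\}
\]
has probability at least $c_1$. On $\Omega_1$ the tilting densities are at least $\frac12$. Hence
\begin{equation}\label{cf2}
1-|\Xi_{ij}(t)|^2\ge\tfrac14\,\E\big[\mathbf 1_{\Omega_1}\big(1-\cos t(\xi-\xi')\big)\big],\qquad i,j\notin I .
\end{equation}
There is a set $J$, disjoint from $I$, with $|J|\le2L^9$ and
\begin{equation}\label{J}
\sum_{j\in J}(1-\cos ty_j)\ge cL^5\qquad\text{for }c_1L^{-2}\le|t|\le T .
\end{equation}
To see this, sample $\lceil L^9\rceil$ indices without replacement. By aperiodicity the sum has mean at least $cL^5$. By Chernoff's bound it is below half its mean with probability at most $\mathrm e^{-cL^5}$. Take a union bound over a net of polynomial size in $t$, and remove the indices in $I$.

Let $\cK:=\llbracket1,N\rrbracket\setminus(I\cup J)$ and $Y:=\sqrt N/L^2$. For $i\in\cK$ and $k\in\R$ put
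\[
\Upsilon_i(k):=\mathrm e^{-(\sigma'k)^2/2}\prod_{j\in J}\big|\Xi_{ij}(ky_j/\sqrt N)\big|\le1 .
\]
By \eqref{cf}--\eqref{J}, $\Upsilon_i(k)\le\mathrm e^{-cL^5}$ for $Y<|k|\le L^3/\sigma$. For larger $|k|$ we use the Gaussian factor. Thus
\begin{equation}\label{tail}
\int_{|k|>Y}\Upsilon_i(k)\,\dd k\le\mathrm e^{-L^4}.
\end{equation}

We bound the factors of $\varphi_{\sigma'}$ with indices in $I\cup J$ by $1/\sigma'$, and apply Fourier inversion in the other coordinates. With $t_{ij}:=(k_iy_j+k_jy_i)/\sqrt N$, this gives
\[
\widetilde\E\,\varphi_{\sigma'}(Wy-v)\le\frac{N^{CL^9}}{(2\pi)^N}\int_{\R^\cK}\prod_{i\in\cK}\Upsilon_i(k_i)\prod_{\substack{i<j\\ i,j\in\cK}}|\Xi_{ij}(t_{ij})|\,\dd k .
\]
Split the integral according to the set $\cS=\{i\in\cK:|k_i|\le Y\}$. By \eqref{tail},
\begin{equation}\label{split}
\widetilde\E\,\varphi_{\sigma'}(Wy-v)\le\frac{N^{CL^9}}{(2\pi)^N}\sum_{\cS\subset\cK}\mathrm e^{-L^4|\cK\setminus\cS|}\,\mathcal I_\cS,\qquad
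\mathcal I_\cS:=\int_{[-Y,Y]^\cS}\prod_{\substack{i<j\\ i,j\in\cS}}|\Xi_{ij}(t_{ij})|\,\dd k .
\end{equation}
Since $\mathcal I_\cS\le N^N$, the sets with $|\cK\setminus\cS|>N/L^3$ contribute at most $1$ to the sum. From now on we assume $\ell:=N-|\cS|\le2N/L^3$.

\emph{Step 2: the quadratic form.} Let $m_3:=\E\xi^3$. For distinct $i,j\in\cK$, expanding the cumulant generating function gives
\[
v_{ij}=1+m_3\tau_{ij}+r_{ij},\qquad|r_{ij}|\le C(\tau_{ij}^2+|q_{ij}|).
\]
Thus $(\sum r_{ij}^2)^{1/2}\le CR'$, where $R':=L^2+R$. With all sums restricted to $\cS$,
\[
\sum_{i<j}v_{ij}t_{ij}^2=\frac1N\sum_{i\ne j}v_{ij}y_j^2k_i^2+\frac1N\sum_{i\ne j}v_{ij}y_iy_jk_ik_j .
\]
In the first sum we complete the summation over $j$ to $\llbracket1,N\rrbracket$ in the terms $1+m_3\tau_{ij}$. In the second we add the diagonal, drop the square $N^{-1}(\sum y_ik_i)^2$, and estimate the matrix $(r_{ij})$ by its Hilbert--Schmidt norm. The result is
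\begin{equation}\label{quad}
\sum_{i<j}v_{ij}t_{ij}^2\ge\sum_id_ik_i^2-CN^{-3/2}\Big(\sum_iy_i^2k_i\Big)^2,
\end{equation}
where $d_i:=1+d_i'-d_i''$ and
\[
d_i':=\frac{m_3E\,p_3\,y_i}{N^{3/2}},\qquad d_i'':=\frac{CL^2}N\Big(\ell+R'+\sum_j|r_{ij}|\Big).
\]
Both $d_i'$ and $d_i''$ are $o(1)$ uniformly in $i$. Using $|p_3|\le2LN$, we find
\[
\Big|\sum_{i\in\cS}d_i'\Big|\le C(U(y)+\ell),\qquad\sum_{i\in\cS}(d_i')^2\le CL^2,\qquad\sum_{i\in\cS}d_i''\le CL^2(\ell+R').
\]
Consequently
\begin{equation}\label{prod}
\prod_{i\in\cS}d_i^{-1/2}\le\exp\big(CU(y)+CL^2(\ell+R')\big).
\end{equation}

\emph{Step 3: integration.} We have $\sum_{i<j}t_{ij}^4\le CL^2N^{-1}\sum_ik_i^4$, and $CL^2k^4/N\le k^2/8$ for $|k|\le Y$. Hence, for all real $t$,
\begin{equation}\label{onedim}
\int_{-Y}^Y\exp\Big(-\frac{d_ik^2}2+\frac{CL^2k^4}N+tk\Big)\dd k\le\sqrt{\frac{2\pi}{d_i}}\,\exp\Big(\frac{C'L^2}N+C't^2\Big).
\end{equation}
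For $t=0$ this follows from $\mathrm e^a\le1+a\mathrm e^a$. The general case holds because the normalized integrand at $t=0$ is a symmetric, uniformly subgaussian density.

The last term in \eqref{quad} contributes to \eqref{cf} a factor that we write as $\E\exp(g_1\sum_ic_ik_i)$. Here $g_1$ is a standard Gaussian and $c_i=CN^{-3/4}y_i^2$, so that $\sum_ic_i^2\le CL^2N^{-1/2}=o(1)$. For fixed $g_1$ the integral over $k$ factorizes. Using \eqref{onedim} and \eqref{prod}, and then integrating over $g_1$, we obtain
\[
\mathcal I_\cS\le(2\pi)^{N/2}\exp\big(CU(y)+CL^2(\ell+R')\big).
\]
Finally, $\ell\le CL^9+|\cK\setminus\cS|$ and $\sum_{n\ge0}\binom Nn\mathrm e^{-(L^4-CL^2)n}\le2$. Inserting these bounds into \eqref{split} proves the lemma. \qed

\end{document}
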